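\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{assumption}{Assumption}
\newtheorem{definitn}{Definition}
\newtheorem{constraints}{Constraints}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remrk}{Remark}
\newcommand{\mb}{\mathbf}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{An Interpolation Proof of the Feasibility of Interference Alignment with Partial CSI Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Interference alignment (IA) in a MIMO cellular network can succeed even when only part of the channel state information (CSI) is fed back. Rao and Lau gave counting conditions on the feedback profile that are necessary for IA, and that are sufficient under either of two divisibility assumptions. Existing proofs of such results analyze a structured Jacobian matrix and then appeal to algebraic or differential geometry. In this paper, we give a short elementary proof that covers both divisibility cases at once. We write down a \emph{test channel} on which the linearized IA equations are solved by Lagrange interpolation followed by one subtraction. A field automorphism of $\C$ and a limit then carry solvability from the neighborhood of this channel to every channel. As an application, we recover the closed-form trade-off between the feedback dimension and the degrees of freedom.
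\end{abstract}

\section{Introduction}

Interference alignment (IA) confines the interference at each receiver to a small subspace and leaves the other dimensions to the desired signal \cite{cj}. With constant MIMO channels, it amounts to solving a system of bilinear equations. Following \cite{yetis}, the system is called \emph{proper} if no subsystem has more equations than unknowns. Properness is necessary for feasibility \cite{rll,bct}, but it is not sufficient in general.

Sufficiency is known when the antenna numbers are suitably divisible by the number $d$ of streams per user. In \cite{rll}, it is proved for interference channels in which $d$ divides all antenna numbers. Hall's theorem yields a channel whose Jacobian is a permutation matrix, and Chevalley's theorem gives generic solvability. In \cite{rlw}, divisibility on one side is shown to be enough for interference channels, by a constraint allocation and a chain of lemmas on algebraic independence; see also \cite{gia}. In \cite{ly}, cellular networks with divisibility on both sides are treated through a structural analysis of the Jacobian. The same technique is used in \cite{sly} for $d=1$ and arbitrary sets of links. A general rank test, based on differential topology, is given in \cite{gbs}.

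Rao and Lau \cite{rl}, continuing \cite{rrl}, considered cellular networks in which only part of the channel state information (CSI) is fed back. Their central result \cite[Theorems 1 and 2]{rl} gives necessary conditions on the feedback profile, and states that they are sufficient under divisibility on either side. (The arXiv text does not print the proofs, so our comparisons are with the works above.) A proof of sufficiency has to overcome two difficulties.
\begin{itemize}
\item \textbf{Repeated Channel Coefficients:} All the streams of a base station reach a given user through the same channel, so the entries of the Jacobian cannot be chosen independently. As observed in \cite{ly}, this rules out the permutation matrix of \cite{rll} in cellular networks.
\item \textbf{From One Channel to All Channels:} A Jacobian of full rank gives solutions only near one channel, whereas solutions are needed almost everywhere.
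\end{itemize}

In this paper, we remove the first difficulty by reading each precoder column as a \emph{polynomial}, and choosing a channel through which user $r$ sees the value of that polynomial at the point $r$. The column can then serve any set of users of the permitted size. The repeated coefficients therefore impose no condition on the matching, and no Jacobian matrix has to be written down. We remove the second difficulty by noting that any two generic channels differ by a field automorphism of $\C$. The resulting argument is the three steps of Section III-C.

Several ingredients are borrowed. The normal form of the equations is from \cite{yetis}, and the necessity proof is the dimension count of \cite{rll,bct}. Linearizing at a channel built from a Hall matching is the plan of \cite{rll}. Allocating constraints between the two ends of a link appears in \cite{rlw}, and treating the two ends differently appears in \cite{ly}. The reduction in Section III-A is that of \cite{rl}, and we prove it here. Moving a generic point by an automorphism is a classical device of algebra. Our contribution is the interpolating test channel and the short proof that it allows.

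\textit{Notations}: Boldface letters are matrices and vectors, and $(\cdot)^{\dagger}$ is the conjugate transpose. We write $\mathbb{U}(A,B)$ for the set of $A\times B$ matrices with orthonormal columns, and call such matrices semi-unitary. For numbers $a_r$ and an index set $S$, we put $a(S)=\sum_{r\in S}a_r$.

\section{System Model}

\subsection{MIMO Cellular Networks}

We use the model of \cite{rl}. There are $G$ base stations (BSs) with $N$ antennas each. BS $j$ serves the mobile stations (MSs) $(j,1),\dots,(j,K)$. Each MS has $M$ antennas and receives $d$ streams. The channel from BS $i$ to MS $(j,k)$ is $\mb{H}_{jk,i}\in\C^{M\times N}$, and it is a \emph{cross channel} if $i\neq j$.

\begin{assumption}[Channels and Backhaul]
All channel entries are independent $\mathcal{CN}(0,1)$ variables. Each MS knows its own channels, and whatever it feeds back is available to all BSs.
\end{assumption}

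\subsection{Feedback Profile and Feedback Cost}

\begin{definitn}[Feedback Profile]
A feedback profile $\cL$ consists of non-negative integers $m_{jk}\le M$ for all $(j,k)$, $g\le G$, and $n_i\le N$ for $i\le g$. The BSs $i\le g$ are of \emph{type I}. Each BS $i>g$ is of \emph{type II}: it has a fixed outer precoder $\mb{T}_i\in\mathbb{U}(N,Kd)$, and we put $n_i=N$.
\end{definitn}

Let $\mb{H}^s_{jk,i}$ be the upper left $m_{jk}\times n_i$ submatrix of $\mb{H}_{jk,i}$, and put
\[
A_{jk}=m_{jk}-Kd\,|\{i>g:\ i\ne j\}|.
\]
The vectors $\mb{u}$ that satisfy $\mb{u}^\dagger\mb{H}^s_{jk,i}\mb{T}_i=\mb{0}$ for all $i>g$, $i\neq j$, almost surely form a space of dimension $\max(A_{jk},0)$. Let the columns of $\mb{R}_{jk}$ be an orthonormal basis of this space, computed from the channels that define it.

\begin{definitn}[Partial CSI Feedback]
MS $(j,k)$ reports each of the following \emph{effective channels} up to a nonzero scalar:
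\[
\mb{H}^e_{jk,i}=\mb{R}_{jk}^\dagger\mb{H}^s_{jk,i}\quad(i\le g),
\qquad
\mb{H}^e_{jk,j}=\mb{R}_{jk}^\dagger\mb{H}^s_{jk,j}\mb{T}_j\quad(\text{if }j>g).
\]
The cost of this report is the \emph{feedback dimension}
\begin{equation}
D(\cL)=\sum_{j,k}\sum_{i\le g}(n_iA_{jk}-1)+\sum_{j>g}\sum_k(KdA_{jk}-1).\label{eq:D}
\end{equation}
\end{definitn}

\subsection{IA under a Feedback Profile}

\begin{constraints}[IA under $\cL$]
Find outer precoders $\mb{T}_i\in\mathbb{U}(N,Kd)$ for $i\le g$, inner precoders $\mb{V}_{jk}\in\mathbb{U}(Kd,d)$ and decorrelators $\mb{U}_{jk}\in\C^{M\times d}$ such that, for all $(j,k)$,
\begin{align}
\operatorname{rank}(\mb{U}_{jk}^\dagger\mb{H}_{jk,j}\mb{T}_j\mb{V}_{jk})&=d,\label{eq:rank}\\
\mb{U}_{jk}^\dagger\mb{H}_{jk,j}\mb{T}_j\mb{V}_{jl}&=\mb{0}\quad(l\ne k),\label{eq:intra}\\
\mb{U}_{jk}^\dagger\mb{H}_{jk,i}\mb{T}_i&=\mb{0}\quad(i\ne j).\label{eq:inter}
\end{align}
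The precoders must be functions of the feedback alone. Only the antennas selected by $\cL$ are used, i.e., $\mb{U}_{jk}$ vanishes below row $m_{jk}$ and $\mb{T}_i$ vanishes below row $n_i$.
\end{constraints}

We call $\cL$ \emph{feasible} if Constraints 1 can be met almost surely.

\begin{remrk}[Selected Antennas]
The restriction to the selected antennas is implicit in \cite{rl}. It only strengthens the sufficiency theorem, and the necessity theorem requires it. For instance, let $G=g=M=N=2$ and $K=d=m_{jk}=n_i=1$. Condition (iii) below fails, yet an MS allowed to use both antennas could null its single interferer without any feedback.
\end{remrk}

\section{IA Feasibility Conditions on the Feedback Profile}

Number the MSs by the integers $r=1,\dots,GK$; we use $r$ and $(j,k)$ interchangeably. Put
\[
e=Kd,\qquad a_r=A_r-d,\qquad b_i=n_i-e.
\]
A \emph{link} is a pair $(r,i)$ in which $i$ is a type-I BS that does not serve $r$. Let $\cE$ be the set of links, and let $\cE(S,J)=\cE\cap(S\times J)$. The three conditions of \cite[Theorem 1]{rl}, with the third multiplied by $d$, read as follows:
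\begin{enumerate}
\item[(i)] $a_r\ge0$ for every MS $r$;
\item[(ii)] $N\ge e$, and $b_i\ge0$ for every $i\le g$;
\item[(iii)] for every set $S$ of MSs and every set $J$ of type-I BSs,
\begin{equation}
d\,a(S)+e\,b(J)\ \ge\ de\,|\cE(S,J)|.\label{eq:proper}
\end{equation}
\end{enumerate}

\subsection{Reduction to a Bilinear System}

When (i) and (ii) hold, we consider the following problem. It involves no direct channels, no restriction on CSI and no complex conjugation.

\begin{constraints}[Bilinear System]
Given a tuple $\mb{F}=(\mb{F}_{ri})_{(r,i)\in\cE}$ with $\mb{F}_{ri}\in\C^{(d+a_r)\times(e+b_i)}$, find $\mb{P}_r\in\C^{d\times(d+a_r)}$ of rank $d$ and $\mb{Q}_i\in\C^{(e+b_i)\times e}$ of rank $e$ such that
\begin{equation}
\mb{P}_r\mb{F}_{ri}\mb{Q}_i=\mb{0}\qquad\text{for all }(r,i)\in\cE.\label{eq:bilinear}
\end{equation}
\end{constraints}

We call $\mb{F}$ \emph{solvable} if such matrices exist. By Gram--Schmidt, $\mb{P}_r^\dagger$ and $\mb{Q}_i$ can then be taken semi-unitary.

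\begin{lemma}[Reduction]\label{lem:red}
(a) If $\cL$ is feasible, then (i) and (ii) hold and almost every $\mb{F}$ is solvable. (b) If (i) and (ii) hold and every $\mb{F}$ is solvable, then $\cL$ is feasible.
\end{lemma}

\begin{IEEEproof}
Transceivers on the selected antennas satisfy (\ref{eq:inter}) for all $i>g$ exactly when they have the form
\begin{equation}
\mb{U}_{jk}=\begin{bmatrix}\mb{R}_{jk}\mb{P}_{jk}^\dagger\\ \mb{0}\end{bmatrix},\qquad
\mb{T}_i=\begin{bmatrix}\mb{Q}_i\\ \mb{0}\end{bmatrix}\quad(i\le g).\label{eq:lift}
\end{equation}
The rest of (\ref{eq:inter}) is then (\ref{eq:bilinear}) for the effective cross channels.

(a) Since $\mb{U}_{jk}$ has rank $d$ and $\mb{T}_i$ has rank $e$, conditions (i) and (ii) hold, and the tuple of effective cross channels is almost surely solvable. Its entries are independent $\mathcal{CN}(0,1)$ variables, because the $\mb{R}_{jk}$ are semi-unitary and independent of the channels from type-I BSs.

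(b) Let $\tilde{\mb{H}}_{jk,i}$ be $\mb{H}^e_{jk,i}$ divided by its first nonzero entry, which is a function of the feedback. The BSs pick a semi-unitary solution\footnote{For a measurable choice, take the lexicographically least point of the compact solution set in real coordinates. This is a semialgebraic function of the data.} of (\ref{eq:bilinear}) for $\mb{F}_{ri}=\tilde{\mb{H}}_{r,i}$, and (\ref{eq:lift}) gives (\ref{eq:inter}). The matrices $\mb{U}_{jk}$ and $\mb{T}_j$ are semi-unitary and depend on cross channels only. Hence the $K$ blocks $\mb{U}_{jk}^\dagger\mb{H}_{jk,j}\mb{T}_j$ of cell $j$ stack into an $e\times e$ matrix with independent Gaussian entries, which is almost surely invertible.

Up to a nonzero scalar, block $k$ equals the known matrix $\mb{P}_{jk}\tilde{\mb{H}}_{jk,j}\mb{Q}_j$, where $\mb{Q}_j=\mb{I}_e$ for $j>g$. Stack these known blocks into $\mb{W}_j$, and obtain $\mb{V}_{jk}$ by orthonormalizing the $k$-th group of $d$ columns of $\mb{W}_j^{-1}$. Then (\ref{eq:rank}) and (\ref{eq:intra}) hold, and every precoder is a function of the feedback.
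\end{IEEEproof}

Split each $\mb{F}_{ri}$ into four blocks, the upper left one of size $d\times e$. Then
\[
\begin{bmatrix}\mb{I}_d&\mb{X}_r\end{bmatrix}
\underbrace{\begin{bmatrix}\mb{Z}_{ri}&\mb{C}_{ri}\\ \mb{B}_{ri}&\mb{D}_{ri}\end{bmatrix}}_{\mb{F}_{ri}}
\begin{bmatrix}\mb{I}_e\\ \mb{Y}_i\end{bmatrix}=\mb{0}
\]
holds exactly when
\begin{equation}
\mb{Z}_{ri}=-(\mb{X}_r\mb{B}_{ri}+\mb{C}_{ri}\mb{Y}_i+\mb{X}_r\mb{D}_{ri}\mb{Y}_i).\label{eq:Z}
\end{equation}
Thus (\ref{eq:Z}) defines a polynomial map $\Phi:(\mb{X},\mb{Y},\mb{B},\mb{C},\mb{D})\mapsto\mb{F}$, all of whose values are solvable.

\subsection{Necessary and Sufficient Conditions}

We rely on three textbook facts.
\begin{itemize}
\item \textbf{Fact 1} \emph{(Hall's Theorem \cite{hall})}: Suppose that each of finitely many demands has a finite set of admissible slots, and that any $s$ demands together admit at least $s$ slots. Then the demands can be placed in distinct admissible slots.
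\item \textbf{Fact 2} \emph{(Calculus)}: The image of a polynomial map $\C^s\to\C^t$ has measure zero if $s<t$. It contains a nonempty open set if the derivative is onto at some point.
\item \textbf{Fact 3} \emph{(Automorphisms of $\C$)}: Call a point of $\C^t$ \emph{generic} if its coordinates are algebraically independent over $\mathbb{Q}$. Any generic point is mapped to any other by a field automorphism of $\C$, applied to each coordinate. (Extend both tuples to transcendence bases, match the two bases, and extend the resulting field isomorphism to the algebraic closure $\C$ \cite[Ch.~V, \S2 and Ch.~VIII, \S1]{lang}.)
\end{itemize}

\begin{thm}[Necessary Conditions, Theorem 1 of \cite{rl}]\label{thm:nec}
If $\cL$ is feasible, then (i)--(iii) hold.
\end{thm}

\begin{IEEEproof}
Lemma \ref{lem:red}(a) gives (i) and (ii). Suppose that $(S,J)$ violates (\ref{eq:proper}), and delete all other nodes. Any solution can be normalized so that $d$ columns of each $\mb{P}_r$ and $e$ rows of each $\mb{Q}_i$ form identity matrices. So every solvable tuple of this subnetwork lies in the image of its map $\Phi$, after one of finitely many permutations of the coordinates. Now $(\mb{X},\mb{Y})$ has $d\,a(S)+e\,b(J)$ entries, fewer than the $de\,|\cE(S,J)|$ entries of $\mb{Z}$. By Fact 2, the solvable tuples have measure zero, which contradicts Lemma \ref{lem:red}(a).
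\end{IEEEproof}

\begin{thm}[Sufficient Conditions, Theorem 2 of \cite{rl}]\label{thm:suf}
Let $\cL$ satisfy (i)--(iii). Suppose that $d\mid n_i$ for all $i\le g$, or that $Kd\mid(m_{jk}-d)$ for all $(j,k)$. Then every $\mb{F}$ is solvable, and $\cL$ is feasible.
\end{thm}

\subsection{Proof of Sufficiency}

By Lemma \ref{lem:red}(b), it is enough to show that every $\mb{F}$ is solvable. The first divisibility assumption says that $d\mid b_i$ for all $i\le g$, and the second says that $e\mid a_r$ for all $r$. Transposing (\ref{eq:bilinear}) exchanges $(d,a_r)$ with $(e,b_i)$ and preserves (\ref{eq:proper}). The argument below works for arbitrary positive integers $d,e$ and any bipartite link set $\cE$. We may therefore assume that $b_i=dp_i$ with integers $p_i\ge 0$.

\textbf{Step 1} \emph{(Matching)}: Create a demand $(r,i,c)$ for each link $(r,i)$ and each column index $c\in\{1,\dots,e\}$. Give $a_r$ slots to each $r$, and $p_i$ slots to each pair $(i,c)$. The demand $(r,i,c)$ may use a slot of $r$ or a slot of $(i,c)$.

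Consider any set of demands. Let $S$ be the set of those $r$ that occur in it, and let $J_c$ be the set of those $i$ that occur together with $c$. By (\ref{eq:proper}), the number of these demands is at most
\[
\sum_{c=1}^e|\cE(S,J_c)|\le\sum_{c=1}^e\Big(\frac{a(S)}{e}+p(J_c)\Big)=a(S)+\sum_{c=1}^ep(J_c),
\]
which is the number of slots they admit. By Fact 1, we can place all demands in distinct slots.

\textbf{Step 2} \emph{(Interpolation)}: Define the test channel by
\[
\mb{C}^0_{ri}=\begin{bmatrix}\mb{I}_d&r\mb{I}_d&\cdots&r^{p_i-1}\mb{I}_d\end{bmatrix},
\]
and let column $c$ of $\mb{B}^0_{ri}$ be the $\alpha$-th unit vector if $(r,i,c)$ occupies slot $\alpha$ of $r$, and zero otherwise. Write $\mb{x}_{r\alpha}$ for column $\alpha$ of $\mb{X}_r$. Read column $c$ of $\mb{Y}_i$ as the list of coefficients of a $\C^d$-valued polynomial $\mb{y}_{ic}(t)$ of degree less than $p_i$. Column $c$ of $\mb{X}_r\mb{B}^0_{ri}+\mb{C}^0_{ri}\mb{Y}_i$ is then
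\begin{equation}
\begin{cases}
\mb{y}_{ic}(r)&\text{if $(r,i,c)$ occupies a slot of $(i,c)$},\\
\mb{y}_{ic}(r)+\mb{x}_{r\alpha}&\text{if $(r,i,c)$ occupies slot $\alpha$ of $r$}.
\end{cases}\label{eq:key}
\end{equation}
These columns can be given any prescribed values $\mb{w}_{ric}$. The first line prescribes each $\mb{y}_{ic}$ at no more than $p_i$ distinct points, which Lagrange interpolation achieves. In the second line each demand has a vector $\mb{x}_{r\alpha}$ of its own, and we set $\mb{x}_{r\alpha}=\mb{w}_{ric}-\mb{y}_{ic}(r)$.

\textbf{Step 3} \emph{(Transport)}: By (\ref{eq:Z}), the derivative of $\Phi$ at $(\mb{0},\mb{0},\mb{B}^0,\mb{C}^0,\mb{0})$ sends $(\mb{X},\mb{Y},\mb{B},\mb{C},\mb{D})$ to the tuple with blocks $\mb{Z}_{ri}=-(\mb{X}_r\mb{B}^0_{ri}+\mb{C}^0_{ri}\mb{Y}_i)$, $\mb{B}_{ri}$, $\mb{C}_{ri}$ and $\mb{D}_{ri}$. It is onto by Step 2. By Fact 2, the solvable tuples contain a nonempty open set.

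Generic tuples are dense, since the others lie in the zero sets of countably many nonzero polynomials and so have measure zero. Hence one generic tuple is solvable. A field automorphism preserves ranks and the equations (\ref{eq:bilinear}), so by Fact 3 all generic tuples are solvable. Finally, any $\mb{F}$ is a limit of generic tuples, and a subsequence of their semi-unitary solutions converges to a solution for $\mb{F}$. This proves Theorem \ref{thm:suf}. \hfill\IEEEQED

\begin{example}[Repeated Coefficients]
In Constraints 2, let $d=1$ and $e=2$, and link one BS with $b=1$ to two MSs with $a_1=a_2=1$. There are four equations and four unknowns $x_1,x_2,y_1,y_2$. For the linearization to be onto, each MS needs a nonzero $\mb{C}$ block. Each $y_c$ then occurs in two equations, so the Jacobian cannot be a permutation matrix. If column $c$ gives its slot to MS $c$, the four expressions in (\ref{eq:key}) are $y_1$, $y_2$, $y_2+x_1$ and $y_1+x_2$, and the repetition does no harm.
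\end{example}

\begin{remrk}[Relation to Previous Results]
Since $\cE$ is arbitrary, the same three steps prove sufficiency in \cite[Theorem 2]{rll} and \cite[Corollary 3.4]{rlw} (take $e=d$), in \cite[Theorem 1]{sly} (take $d=1$), and in \cite[Theorem 2]{ly} for equally loaded cells. The principle that generic solvability implies solvability for every channel is also found in \cite{gbs}.
\end{remrk}

\section{Application to Feedback Dimension Minimization}

We now recover the trade-off in \cite[Theorem 4 and Corollary 2]{rl}. As in that paper, assume that $\delta=(G-1)e+d-M\ge0$. Put $N_1=\min(Ge,N)$ and $N_0=\min(Ge,d\lfloor N/d\rfloor)$. When the denominators are positive, put
\[
g_1=\left\lfloor\frac{G\delta}{N_1-e}\right\rfloor,\qquad g_0=\left\lceil\frac{G\delta}{N_0-e}\right\rceil.
\]
Let $\bar{\cL}$ be the profile with $m_{jk}=M$, $g=g_0$ and $n_i=N_0$, from which the greedy algorithm of \cite{rl} starts.

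\begin{thm}[Bounds on the Feedback Dimension]\label{thm:bounds}
(a) Every feasible $\cL$ satisfies
\[
D(\cL)\ge D_{low}=KGN_1g_1\big(M-(G-g_1)e\big)-KG^2.
\]
(b) If $2\le g_0\le G$ and $(g_0-1)e\ge\delta$, then $\bar{\cL}$ is feasible.
\end{thm}

\begin{IEEEproof}
Each type-I BS has $K(G-1)$ links. MS $r$ has $\nu_r=g-1$ links if its own BS is of type I, and $\nu_r=g$ links otherwise. Moreover, $a_r\le e\nu_r-\delta$, with equality when $m_r=M$.

(a) Let $n_i'=\min(n_i,Ge)\le N_1$. Apply (\ref{eq:proper}) to all MSs and to the type-I BSs with $n_i\le Ge$. For each remaining type-I BS, $K(n_i'-e)$ is exactly $e$ times its number of links. Therefore
\begin{equation}
\sum_ra_r+K\sum_{i\le g}(n_i'-e)\ge e|\cE|=gK(G-1)e.\label{eq:total}
\end{equation}
As $\sum_ra_r\le e|\cE|-GK\delta$, we get $\sum_{i\le g}(n_i'-e)\ge G\delta\ge g_1(N_1-e)$. Hence $g\ge g_1$ and $\sum_{i\le g}n_i\ge g_1N_1$.

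Using $n_i'\le N_1$ in (\ref{eq:total}) gives $\sum_ra_r\ge g_1K(Ge-N_1)$. Since $g_1N_1\le G\delta+g_1e\le G(\delta+e)$, it follows that
\[
\sum_rA_r\ge KG(d+g_1e-\delta-e)=KG\big(M-(G-g_1)e\big).
\]
By (\ref{eq:D}), $D(\cL)\ge(\sum_{i\le g}n_i)(\sum_rA_r)-KG^2\ge D_{low}$.

(b) Conditions (i) and (ii) are immediate. For each link $(r,i)$, charge $\delta/\nu_r$ to $i$ and $e-\delta/\nu_r\ge0$ to $r$. In total, MS $r$ is charged $a_r$, and BS $i$ is charged $K\delta+K(G-g_0)\delta/g_0=KG\delta/g_0\le Kb_i$. Summing over $\cE(S,J)$ gives $e|\cE(S,J)|\le a(S)+Kb(J)$, which is (iii). Since $d\mid N_0$, Theorem \ref{thm:suf} applies.
\end{IEEEproof}

\begin{remrk}[Hypotheses of Theorem \ref{thm:bounds}(b)]
Some restriction on $g_0$ beyond $g_0\le G$ is needed, although none is stated in \cite{rl}. For $G=3$, $K=2$, $d=1$, $M=4$ and $N=6$, we get $g_0=1$ and $A_{1k}=0$, which violates (i). The asymptotic result is not affected.
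\end{remrk}

\begin{cor}[Asymptotic Trade-off]
Fix $K$ and $d$. Let $N=\lfloor C_1KG\rfloor$ and $M=\lfloor C_2KG\rfloor$, where $0<C_1,C_2<d<C_1+C_2$. If $\cL^*$ minimizes $D$ among the feasible profiles, then
\[
\lim_{G\to\infty}\frac{D(\cL^*)}{G^4K^3}=\lim_{G\to\infty}\frac{D(\bar{\cL})}{G^4K^3}=\frac{(d-C_1)(d-C_2)^2}{C_1}.
\]
\end{cor}

\begin{IEEEproof}
Both $g_0/G$ and $g_1/G$ tend to $\gamma=(d-C_2)/C_1\in(0,1)$, and $(g_0-1)e/\delta$ tends to $d/C_1>1$. For large $G$, Theorem \ref{thm:bounds} and (\ref{eq:D}) therefore give
\[
D_{low}\le D(\cL^*)\le D(\bar{\cL})\le KG(g_0N_0+e)\big(M-(G-g_0-1)e\big).
\]
After division by $G^4K^3$, both ends tend to $C_1\gamma\,(C_2-d+\gamma d)=(d-C_1)(d-C_2)^2/C_1$.
\end{IEEEproof}

\section{Conclusions}

We have given an elementary proof of the conditions of Rao and Lau for IA with partial CSI feedback, in both divisibility cases. Hall's condition is an average of the counting conditions, the linearized equations are solved by interpolation, and an automorphism of $\C$ passes from one generic channel to all of them. The trade-off between feedback dimension and degrees of freedom then follows by counting.

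\end{document}
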